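\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Bor}{\mathfrak B}
\newcommand{\Lap}{\mathfrak L}
\newcommand{\del}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\title{Exact Solutions for Slow--Fast Systems\\ and the Summation of Their Transseries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A slow--fast system is a nonlinear ODE $\dot x=g(x,y,\hbar)$, $\hbar\dot y=f(x,y,\hbar)$ with any number of slow variables $x$ and fast variables $y$. Suppose it is analytic and its fast eigenvalues along the limiting trajectory are real, negative and nonresonant. We prove that the solution of the initial value problem is exactly the sum of its transseries, under a canonical Borel--Laplace procedure. Nothing is assumed at infinity, and the individual power series need not be Borel summable. For arbitrary real nonzero eigenvalues, we recover Fenichel's slow manifolds from their formal series, to every exponential order in the compact case. Finally, the formal slow manifold is Borel summable for all perturbations along a ray if and only if the slow flow is exponentially stable transversally to that ray.
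\end{abstract}

{\small\noindent\textbf{2020 MSC:} 34E15 (primary); 34M60, 34E20, 34C45, 40G10.}

\tableofcontents

\section{Introduction}

This article is about the \emph{slow--fast system}
\begin{equation}\label{sys}
\dot x=g(x,y,\hbar),\qquad \hbar\,\dot y=f(x,y,\hbar),
\end{equation}
where $x\in\C^m$, $y\in\C^n$, the maps $f,g$ are holomorphic, and $\hbar$ is small. Perturbation theory attaches divergent series to this system. We ask whether the true solutions can be rebuilt from them.

\paragraph{Motivation.}
The classical theory of \eqref{sys} is asymptotic. Tikhonov \cite{Tik} found the limit of solutions as $\hbar\to0$, Vasil'eva \cite{Vas} expanded them to all orders, and Fenichel \cite{Fen} constructed invariant slow manifolds. Gevrey estimates \cite{CRSS,DK} improve the accuracy of the formal series to $e^{-c/\hbar}$ for some $c>0$.

Exact WKB analysis aims to remove the error altogether. For the Riccati equation, Nikolaev \cite{Nik1} obtained exact solutions by Borel summation, assuming that the coefficients are controlled on a halfstrip around an infinite WKB ray. In \cite{Nik2} he treats nonlinear systems whose only slow variable is time, on domains invariant under all the characteristic flows. For several slow variables, there are summability results near special equilibria of the slow flow, due to De Maesschalck and Kenens \cite{DK} and, for semilinear PDEs, to Yamazawa and Yoshino \cite{YY}.

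These results leave out the basic problem of the classical theory: a solution with given initial data on a finite time interval, in a system whose fast variables act back on the slow ones. Borel summability fails here for two reasons. The trajectory may end at a singularity, and the instability of the slow flow may make the Borel transform grow faster than any exponential. We show that the solution is nevertheless an exact sum of its formal expansion.

\paragraph{Setting and overview of main results.}
For this introduction, let \eqref{sys} be real, with $n=1$ and $m$ arbitrary. Let $y=h_0(x)$ solve $f(x,y,0)=0$, with $\del_yf=-\lambda(x)<0$ there. Take an initial point $(x^\circ,y^\circ)$ which the fast flow attracts to $h_0(x^\circ)$. Suppose that the solution $x_0$ of $\dot x=g(x,h_0(x),0)$, $x(0)=x^\circ$, exists on $[0,\tau]$. The solution $Y=(x,y)$ of \eqref{sys} then has a transseries
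\[
\hat Y(\tau)=\sum_{k\ge0}e^{-k\Lambda/\hbar}\,\hat Y_k(\hbar),\qquad \Lambda=\int_0^\tau\lambda(x_0(t))\,dt ,
\]
in which $\hat Y_0$ is Vasil'eva's outer expansion. Let $\Bor$ be the Borel transform $\hbar^j\mapsto\xi^j/j!$.

\begin{thm}\label{intro}
The germ $b_0=\Bor\hat Y_0$ continues analytically along $[0,\Lambda]$. Inductively, the germ
$b_k(\xi)=b_{k-1}(\xi)+\Bor\hat Y_k(\xi-k\Lambda)$ at $k\Lambda$ continues analytically along $[k\Lambda,(k+1)\Lambda]$. For all small $\hbar>0$,
\[
Y(\tau,\hbar)=\frac1\hbar\sum_{k=0}^\infty\int_{k\Lambda}^{(k+1)\Lambda}e^{-\xi/\hbar}\,b_k(\xi)\,d\xi ,
\]
and the right-hand side converges absolutely.
\end{thm}

This is a special case of Theorem \ref{main}, which allows any number of fast variables with real, negative, nonresonant eigenvalues. Two further theorems say how much the power series part determines by itself.

Theorem \ref{slow} allows arbitrary real nonzero eigenvalues, including resonances, crossings, Jordan blocks and mixed signs. The Borel transform of the formal slow manifold continues along $[0,D)$, where $D$ is the total contraction available along the trajectory. Its Laplace integral gives every slow manifold up to $O(e^{-T/\hbar})$ for each $T<D$. For a complete trajectory in a compact set, $D=\infty$.

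Theorem \ref{ray} concerns Borel summability in the usual sense along an infinite ray. It holds for all perturbations if and only if the transverse variational equation is uniformly exponentially stable. For the Riccati equation this condition is empty.

Section \ref{examples} shows that the bound $D$ is sharp, and that with nonreal eigenvalues the transseries does not determine the solution. Theorem \ref{main} does not cover passage through a fold or a resonance. We also take $f,g$ holomorphic at $\hbar=0$, whereas \cite{Nik1,Nik2} allow sectorial Gevrey coefficients.

\paragraph{Discussion and method.}
The usual summation of a transseries \cite{Eca,Cos} applies the Laplace transform to each series and then adds. We add first, in the Borel plane, where singularities and excessive growth cancel. To prove this, we continue the true solution to a halfplane $\Re(1/\hbar)>R$ and compare it with its truncated transseries on a vertical line. On that line the exponentials oscillate without decaying, so one exponentially small error estimate sees all of them. Fourier inversion then gives the Borel transform on the whole real axis.

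The closest precedent we know for the shape of Theorems \ref{main} and \ref{slow} is Simon's Laplace representation of the Weyl function, which solves a Riccati equation \cite[Theorems 1.4 and 5.1]{Sim}. Transseries on finite intervals were developed formally by Howls \cite{How}. Reading Borel singularities from oscillatory asymptotics is familiar from \cite{Vor}. Lemma \ref{tech} extends the Nevanlinna--Sokal theorem \cite{Sok}, and Lemma \ref{finite} is in the spirit of \cite{FS,FZ}. The Gevrey estimates use iteration on shrinking domains, as in \cite{Nei,Nik2}. The converse in Theorem \ref{ray} adapts Perron's stability criterion \cite{Cop}.

\section{Slow--Fast Systems and Transseries}

\paragraph{Background assumptions.}
The maps $f,g$ are holomorphic on an open subset of $\C^m\times\C^n\times\C$. Throughout, $z=1/\hbar$, and $S_R=\{\hbar:\Re z>R\}$ is a Borel disc. A series $\hat a=\sum a_j\hbar^j$ with coefficients in a Banach space is \emph{Gevrey} if $\|a_j\|\le CK^jj!$. We put
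\[
\Bor\hat a(\xi)=\sum_j a_j\frac{\xi^j}{j!},\qquad \Lap_T[b](\hbar)=z\int_0^Te^{-z\xi}b(\xi)\,d\xi .
\]
The series is \emph{Borel summable} if $\Bor\hat a$ extends holomorphically, with at most exponential growth, to a halfstrip around $\R_+$. Its sum is then $\Lap_\infty[\Bor\hat a]$.

We write $P\approx Q$ if $P-Q=O(e^{-c|z|})$ for some $c>0$. The \emph{truncation} of a Gevrey series is $\hat a^\flat=\sum_{j<N}a_j\hbar^j$, where $N=\lfloor\gamma|z|\rfloor$ and $\gamma>0$ is small. By Lemma \ref{calc}, holomorphic maps between Banach spaces preserve Gevrey series and commute with truncation up to $\approx$. We apply this to composition, to inversion, and to solving regular ODEs.

\begin{defn}\label{sum}
Let $\Omega\subset[0,\infty)$ be closed and discrete. A transseries $\sum_{\omega\in\Omega}e^{-\omega/\hbar}\hat a_\omega$ with Gevrey coefficients is \emph{summable} if there is a function $b$ on $\R\setminus\Omega$ such that:
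\begin{enumerate}
\item $b=0$ on $(-\infty,0)$, and $b$ grows at most exponentially;
\item on each component of $\R\setminus\Omega$, $b$ extends holomorphically to a neighbourhood of the closure;
\item near each $\omega\in\Omega$, the right extension minus the left extension is $\Bor\hat a_\omega(\xi-\omega)$.
\end{enumerate}
Its \emph{sum} is $\Lap_\infty[b]$.
\end{defn}

The function $b$ is unique, since analytic continuation determines it from left to right. Thus the sum depends only on the transseries, and not on any equation. For finitely many Borel summable terms, it is the usual sum.

\section{Formal Perturbation Theory}

\subsection{Leading-Order Solutions}

We fix a holomorphic map $h_0$ on an open set $X\subset\C^m$ such that $f(x,h_0(x),0)=0$ and
\[
A(x)=\del_yf(x,h_0(x),0)
\]
is invertible. The \emph{reduced equation} is $\dot x=g_0(x)$, where $g_0(x)=g(x,h_0(x),0)$. The \emph{formal slow manifold} is the series $\hat h(x,\hbar)=h_0(x)+O(\hbar)$ which solves
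\begin{equation}\label{inv}
\hbar\,\del_x\hat h\cdot g(x,\hat h,\hbar)=f(x,\hat h,\hbar).
\end{equation}

Suppose that on some domain $P^{-1}AP=-\lambda$, where $P$ is holomorphic and $\lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$. Call a pair $(j,k)\in\{1,\dots,n\}\times\N^n$ \emph{trivial} if $k$ is a unit vector $e_i$ with $\lambda_i\equiv\lambda_j$. A \emph{turning point} is a point $x$ at which $k\cdot\lambda(x)=\lambda_j(x)$ for some nontrivial pair. If $A$ is scalar, in particular if $n=1$, there are no turning points in $X$.

\subsection{Gevrey Regularity of Formal Solutions}

\begin{lem}\label{gev}
Let $E,E'$ be Banach spaces and $U_0:X\to E$ a holomorphic map. Let $\mathcal F(x,U,U',\hbar)\in E'$ be holomorphic near the points $(x,U_0(x),0,0)\in X\times E\times E^m\times\C$. Suppose that at these points $\mathcal F=0$ and $\del_U\mathcal F$ is invertible. Then $\mathcal F(x,U,\hbar\del_xU,\hbar)=0$ has a unique formal solution $\hat U=U_0+O(\hbar)$. It is Gevrey, locally uniformly in $x$.
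\end{lem}

\begin{proof}
By the implicit function theorem, the equation locally reads $U=\Phi(x,\hbar\del_xU,\hbar)$. Here $\|\Phi\|\le C$ for $x$ in a polydisc of radius $2r$ and the other arguments of norm less than $r$. This determines $\hat U$ recursively.

Fix $N$. Put $U^{(0)}=U_0$, and define $U^{(j+1)}=\Phi(x,\hbar\del_xU^{(j)},\hbar)$ on the polydisc of radius $2r-(j+1)r/N$. Cauchy's estimate gives $\|\hbar\del_xU^{(j)}\|\le|\hbar|CN/r$ there. So for $|\hbar|<r^2/CN$, the iterate $U^{(N)}$ is holomorphic and bounded by $C$ on the polydisc of radius $r$. It agrees with $\hat U$ modulo $\hbar^N$, and Lemma \ref{calc}(2) applies.
\end{proof}

In particular $\hat h$ is locally uniformly Gevrey, as is known \cite{DK}.

\subsection{The Formal Normal Form}

\begin{prop}\label{nf}
Let $K\subset X$ be compact and connected. Suppose $A$ is holomorphically diagonalisable near $K$, that $\Re\lambda_j>0$ on $K$, and that $K$ contains no turning point. Then there are a neighbourhood $X'$ of $K$ and Gevrey series $\hat\Psi(x,w)$, $\hat V(x)$, $\hat\mu(x)$, with bounded holomorphic coefficients on $X'\times\{w\in\C^n:|w|<1\}$, such that $\hat\Psi$ formally transforms
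\begin{equation}\label{normal}
\dot x=\hat V(x),\qquad\hbar\,\dot w=-\hat\mu(x)\,w
\end{equation}
into \eqref{sys}. Moreover $V_0=g_0$, $\mu_0=\lambda$, and $\hat\mu_{ij}=0$ unless $\lambda_i\equiv\lambda_j$. The map $\Psi_0$ is biholomorphic onto its image, preserves $x$, and sends $(x,0)$ to $(x,h_0(x))$.
\end{prop}

\begin{proof}
The substitution $y\mapsto h_0(x)+P(x)y$ preserves the form of \eqref{sys}, so assume $h_0=0$ and $A=-\lambda$. Since $\Re\lambda_j>0$, on a neighbourhood of $K$ we have
\begin{equation}\label{div}
|k\cdot\lambda|\ge c(1+|k|)\quad(k\ne0),\qquad |k\cdot\lambda-\lambda_j|\ge c(1+|k|)\quad((j,k)\text{ nontrivial}).
\end{equation}
For $s=0,1$, let $\mathcal A^s$ be the Banach algebra of series $\sum c_kw^k$ with norm $\sum(1+|k|)^s|c_k|$. We seek $\Psi=(x+\hbar p,\ \rho(w+q))$, where $\rho>0$ is a small constant. The unknown is $U=(V,\mu,p,q)$. Here $\mu$ has the stated block form, $p\in(\mathcal A^1)^m$ has no constant term, and $q\in(\mathcal A^1)^n$ has no term $w^ke_j$ with $(j,k)$ trivial. The equations are
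\begin{align*}
V+(\hbar\del_xp)V-\del_wp\cdot\mu w&=g\big(x+\hbar p,\rho(w+q),\hbar\big),\\
(\hbar\del_xq)V-(1+\del_wq)\mu w&=\rho^{-1}f\big(x+\hbar p,\rho(w+q),\hbar\big).
\end{align*}
They have the form in Lemma \ref{gev}, with $E'=(\mathcal A^0)^{m+n}$.

At $\hbar=0$ they are also holomorphic in $\rho$ near $0$. For $\rho=0$ they have the solution $(g_0,\lambda,0,0)$, at which the linearisation is
\[
(V,\mu,p,q)\longmapsto\big(V-\del_wp\cdot\lambda w,\ \ -\mu w+\lambda q-\del_wq\cdot\lambda w\big).
\]
This multiplies the monomials of $p$ by $-k\cdot\lambda$ and those of $q$ by $\lambda_j-k\cdot\lambda$, while $V$ and $\mu$ supply the missing monomials. By \eqref{div} it is an isomorphism. So for a small fixed $\rho$ there is a solution $U_0(x)$ at $\hbar=0$, holomorphic near $K$, with invertible linearisation and $\|q_0\|=O(\rho)$. Lemma \ref{gev} gives $\hat U$.

At $\hbar=0$, the terms independent of $w$ give $q_0(x,0)=0$ and $V_0=g_0$. The linear terms give $(1+Q)\mu_0=\lambda(1+Q)$, where $Q=\del_wq_0(x,0)$ has zero diagonal blocks. Hence $\mu_0=\lambda$. Finally, $\del_wq_0$ is small on $|w|<1$, so $\Psi_0$ is biholomorphic onto its image.
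\end{proof}

\section{WKB Geometry}

\subsection{WKB Trajectories}

A \emph{WKB trajectory} is a solution $x_0:I\to X$ of the reduced equation, on a real interval $I$, along which all eigenvalues of $A$ are real.

This extends the usual notion. Take a Riccati equation $\hbar\del_xy=ay^2+by+c$ with leading discriminant $D_0$, and the root with $2a_0h_0+b_0=\sqrt{D_0}$. Introduce a time by $\dot x=-e^{i\theta}/\sqrt{D_0}$, and replace $\hbar$ by $e^{i\theta}\hbar$. Then $A=-1$, and the reduced solutions are the WKB $\theta$-trajectories of \cite{Nik1}.

Let $I$ be open and contain $0$. Let $\lambda^-(t)$ and $\lambda^+(t)$ be the least moduli of a negative and of a positive eigenvalue of $A(x_0(t))$. The \emph{action} of the trajectory at $x_0(0)$ is
\begin{equation}\label{action}
D=\min\Big\{\int_{\inf I}^0\lambda^-\,dt,\ \int_0^{\sup I}\lambda^+\,dt\Big\}\in(0,\infty].
\end{equation}
An integral is omitted if there is no eigenvalue of that sign.

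\subsection{The Transseries of an Initial Value Problem}\label{trans}

An initial point $(x^\circ,y^\circ)$ is \emph{admissible} on $[0,\tau]$, $\tau>0$, if the following hold.
\begin{enumerate}
\item[(T1)] There is a WKB trajectory $x_0:[0,\tau]\to X$ starting at $x^\circ$, with negative eigenvalues. Near its image $A$ is holomorphically diagonalisable, and it meets no turning point.
\item[(T2)] The solution of $\eta'=f(x^\circ,\eta,0)$, $\eta(0)=y^\circ$, exists for all $s\ge0$ and tends to $h_0(x^\circ)$.
\end{enumerate}
Condition (T2) is Tikhonov's; it does not require $y^\circ$ to be close to $h_0(x^\circ)$. Put $\Lambda_j(t)=\int_0^t\lambda_j(x_0(t'))\,dt'$. Exponentials and products of vectors in $\C^n$ will be taken componentwise.

Apply Proposition \ref{nf} to $K=x_0([0,\tau])$. Choose $s_0$ so large that $(x^\circ,\eta(s_0))=\Psi_0(x^\circ,w^\circ)$ with $|w^\circ|<1/4$. In the time $s=t/\hbar$ the system is regular at $\hbar=0$. Hence its solution $Y$ through $(x^\circ,y^\circ)$ has a value $Y(\hbar s_0,\hbar)$ which is holomorphic at $\hbar=0$. Define the Gevrey series
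\[
(\hat x^*,\hat w^*)=\hat\Psi^{-1}\big(Y(\hbar s_0,\hbar)\big)=(x^\circ,w^\circ)+O(\hbar).
\]
The formal solution of \eqref{normal} with this value at $t=\hbar s_0$ is $(\hat x(t),e^{-z\Lambda(t)}\hat\sigma(t))$, where
\begin{equation}\label{sigma}
\dot{\hat\sigma}=-\hat\nu\hat\sigma,\qquad \hat\nu=\frac{\hat\mu(\hat x)-\lambda(x_0)}{\hbar},\qquad \hat\sigma(\hbar s_0)=e^{z\Lambda(\hbar s_0)}\hat w^* .
\end{equation}
Here we used that $\hat\mu$ commutes with $\operatorname{diag}(e^{-z\Lambda_j})$. The function $z\Lambda(\hbar s_0)$ is holomorphic at $\hbar=0$, and the equations for $\hat x$ and $\hat\sigma$ are regular. So $\hat x,\hat\nu,\hat\sigma$ are Gevrey, uniformly on a complex neighbourhood of $[0,\tau]$. Therefore
\begin{equation}\label{Z}
\hat Z(W)=\hat\Psi\big(\hat x(\tau),W\hat\sigma(\tau)\big)=\sum_{k\in\N^n}W^k\,\hat Y_k
\end{equation}
is Gevrey, uniformly on a small polydisc $|W_j|<r$. The \emph{transseries} of the solution is
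\[
\hat Y(\tau)=\sum_{k\in\N^n}e^{-k\cdot\Lambda(\tau)/\hbar}\,\hat Y_k ,
\]
with terms of equal exponent collected.

\section{Exact Perturbation Theory}

\subsection{Summation of the Transseries}

\begin{thm}[\textbf{Exact Summation Theorem}]\label{main}
Let $(x^\circ,y^\circ)$ be admissible on $[0,\tau]$. Then the transseries $\hat Y(\tau)$ is summable in the sense of Definition \ref{sum}, and its sum converges on a Borel disc $S_R$. For $0<\hbar<1/R$, the solution of \eqref{sys} through $(x^\circ,y^\circ)$ exists on $[0,\tau]$, and $Y(\tau,\hbar)$ equals this sum.
\end{thm}

\begin{rem}
The Laplace transform is injective, so $Y(\tau,\cdot)$ determines $b$ and its jumps. The solution and its transseries therefore determine each other. In particular, $\hat Y(\tau)$ is independent of the choices made in \S\ref{trans}.
\end{rem}

\subsubsection{A Nevanlinna Theorem for Transseries}

\begin{lem}[\textbf{Main Technical Lemma}]\label{tech}
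Let $\Lambda\in(0,\infty)^n$, and let $\hat Z(W)=\sum_kW^k\hat Z_k$ be a series in $\hbar$ with holomorphic coefficients which is uniformly Gevrey on $|W_j|<r$. Suppose that $e^{-R\Lambda_j}\le r/2$ for all $j$, where $R>0$. Let $F$ be bounded and holomorphic on $\Re z>R$, with
\[
F(z)\approx\hat Z^\flat(e^{-z\Lambda}).
\]
Then $\sum_ke^{-k\cdot\Lambda/\hbar}\hat Z_k$ is summable, with sum $F$. If $n=0$, then $\hat Z$ is Borel summable, with sum $F$.
\end{lem}

\begin{proof}
By Cauchy's estimates in $W$, there is a $\delta>0$ such that every $B_k=\Bor\hat Z_k$ is holomorphic and bounded by $Cr^{-|k|}$ on $|\xi|<2\delta$. We take $\delta$ small enough for Lemma \ref{calc}(4). Fix $R_1>R$.

\step{Step 1: The inverse Laplace transform.}
The function $F(z)/z$ lies in the Hardy space $H^2$ of $\Re z>R_1$. By the Paley--Wiener theorem, $F=\Lap_\infty[b]$ there, where
\begin{equation}\label{brom}
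b(\xi)=\frac1{2\pi i}\int_{\Re z=R_1}e^{z\xi}F(z)\frac{dz}z
\end{equation}
vanishes for almost all $\xi<0$. The integral converges in the sense that $e^{-R_1\xi}b$ is a Fourier transform in $L^2(\R)$.

\step{Step 2: Subtracting the formal part.}
On the half-lines $\Re z=R_1$, $\pm\Im z>0$, put
\begin{equation}\label{Fpm}
F_\pm(z)=\sum_ke^{-zk\cdot\Lambda}\,z\int_0^{\mp i\delta}e^{-z\eta}B_k(\eta)\,d\eta .
\end{equation}
Lemma \ref{calc}(4), applied to $\hat Z$ and evaluated at $W=e^{-z\Lambda}$, gives $F-F_\pm=O(e^{-c|\Im z|})$. So $F-F_\pm$ contributes to \eqref{brom} a function $b_*$ which is holomorphic and $O(e^{R_1\Re\xi})$ in the whole strip $|\Im\xi|<c/2$.

\step{Step 3: The formal part gives Cauchy integrals.}
The $k$th term of $F_\pm/z$ is at most $C2^{-|k|}/(1+|\Im z|)$. The series therefore converges in $L^2$ and may be inverted term by term. Let $\zeta=\xi-k\cdot\Lambda$ be real and nonzero. Integrate first in $z$, up to height $\pm L$. The boundary terms at $R_1\pm iL$ tend to zero by dominated convergence in $\eta$. The boundary terms at $z=R_1$ add up to
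\[
C_k(\zeta)=\frac1{2\pi i}\int_{-i\delta}^{i\delta}\frac{e^{R_1(\zeta-\eta)}}{\zeta-\eta}\,B_k(\eta)\,d\eta .
\]
Hence, almost everywhere,
\begin{equation}\label{decomp}
b(\xi)=b_*(\xi)+\sum_kC_k(\xi-k\cdot\Lambda).
\end{equation}

\step{Step 4: Jumps and growth.}
For $\Re\zeta>0$, move the path in $C_k$ to the left half of the circle $|\eta|=\delta$. For $\Re\zeta<0$, move it to the right half. Both restrictions of $C_k$ then extend holomorphically to $|\zeta|<\delta$. By Cauchy's formula, the right extension minus the left one is $B_k(\zeta)$. The same contours give
\[
|C_k(\zeta)|\le Cr^{-|k|}e^{R_1\Re\zeta}\qquad(\Re\zeta\ne0,\ |\Im\zeta|<\delta/2).
\]
So the $k$th term in \eqref{decomp} is at most $C2^{-|k|}e^{R_1\Re\xi}$, and the series converges normally. Only finitely many of its terms jump in any bounded set. The right-hand side of \eqref{decomp} therefore has all the properties in Definition \ref{sum}. For $n=0$ the bounds hold on a halfstrip, which gives Borel summability.
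\end{proof}

\subsubsection{Proof of Theorem \ref{main}}

\begin{proof}
Let $\hbar\in S_R$, where $R$ is large; note that $|\hbar|<1/R$. We continue the solution along the segment from $0$ to $\hbar s_0$, and then along
\[
t(s)=\hbar s_0+s(\tau-\hbar s_0),\qquad0\le s\le1.
\]
The first segment was treated in \S\ref{trans}. For real $\hbar$, the two segments form $[0,\tau]$.

\step{Step 1: The truncated normal form.}
Fix a neighbourhood $X''\Subset X'$ of $K$, and let $\mathcal U=X''\times\{|w|<1/2\}$. Since $\hat\Psi^\flat=\Psi_0+O(\hbar)$, its differential has a uniformly bounded inverse on $\mathcal U$. By Lemma \ref{calc}, it pulls \eqref{sys} back to
\[
\dot x=\hat V^\flat(x)+r_1,\qquad\dot w=-z\hat\mu^\flat(x)w+r_2,\qquad r_1,r_2\approx0\ \text{ on }\mathcal U .
\]
By the same lemma, $Y(\hbar s_0,\hbar)=\hat\Psi^\flat(x^*,w^*)$ with $(x^*,w^*)\approx(\hat x^*,\hat w^*)^\flat$. In particular $|w^*|<1/3$.

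\step{Step 2: Stability on the whole disc.}
Follow the solution through $(x^*,w^*)$ along $t(s)$ for as long as it stays in $\mathcal U$. Gronwall's inequality gives $x(t)\approx\hat x^\flat(t)=x_0(t)+O(\hbar)$. Hence $z\hat\mu^\flat(x)\approx z\lambda(x_0)+\hat\nu^\flat$, and
\begin{equation}\label{weq}
\frac{dw}{ds}=-\Theta w+r_3,\qquad\Theta=(\tau-\hbar s_0)\big(z\lambda(x_0(t))+\hat\nu^\flat(t)\big),\qquad r_3\approx0 .
\end{equation}
Now $\Theta=z\tau\lambda(x_0(s\tau))+O(1)$, and the diagonal matrix $\lambda(x_0(s\tau))$ is real and positive. So the Hermitian part of $\Theta$ is at least $c\Re z-C$, which is positive for large $R$. It follows that $d|w|/ds\le|r_3|$. Thus the solution stays in a compact subset of $\mathcal U$ up to $s=1$. Its endpoint $F(z)=Y(\tau,\hbar)$ is bounded on $S_R$, and is holomorphic there by holomorphic dependence on parameters.

\step{Step 3: Comparison with the transseries.}
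Let $\sigma$ solve \eqref{sigma} with $\hat\nu^\flat,w^*$ in place of $\hat\nu,\hat w^*$. Then $\sigma\approx\hat\sigma^\flat$. The function $e^{-z\Lambda(t)}\sigma(t)$ solves \eqref{weq} with $r_3=0$, and has the same initial value as $w$. Positivity of the Hermitian part of $\Theta$ gives $w(\tau)\approx e^{-z\Lambda(\tau)}\sigma(\tau)$. Enlarge $R$ so that $e^{-R\Lambda_j(\tau)}\le r/2$. By \eqref{Z},
\[
F(z)\approx\hat\Psi^\flat\big(\hat x^\flat(\tau),e^{-z\Lambda(\tau)}\hat\sigma^\flat(\tau)\big)\approx\hat Z^\flat\big(e^{-z\Lambda(\tau)}\big).
\]
Lemma \ref{tech} finishes the proof.
\end{proof}

\subsection{Reconstruction of Slow Manifolds}

We now drop the assumptions on signs, diagonalisability and turning points.

\begin{thm}\label{slow}
Let $x_0:I\to X$ be a WKB trajectory, with $I$ open and $x_0(0)=x^\circ$, and let $D$ be its action \eqref{action}. Then $B=\Bor\hat h(x^\circ,\cdot)$ continues analytically along $[0,D)$.

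For each $T\in(0,D)$ there are a compact interval $J\subset I$ containing $0$ and constants $C,\rho,\hbar_0>0$ with the following property. If $0<\hbar<\hbar_0$, then every solution of \eqref{sys} on $J$ with $x(0)=x^\circ$ and $|y-h_0(x)|\le\rho$ satisfies
\begin{equation}\label{rec}
\big|y(0)-\Lap_T[B](\hbar)\big|\le Ce^{-T/\hbar}.
\end{equation}
\end{thm}

\begin{rem}
A Fenichel manifold is a locally invariant graph $y=h_0(x)+O(\hbar)$. So \eqref{rec} holds for every Fenichel manifold defined over a neighbourhood of $x_0(J)$. If $I=\R$ and the trajectory stays in a compact subset of $X$, then $D=\infty$. In that case the formal series at the single point $x^\circ$ determines the slow manifold there to every exponential order.
\end{rem}

\begin{proof}[Proof of Theorem \ref{slow}]
Choose $T<T_1<T_2<D$. Choose $J=[t_-,t_+]$ with $\int_{t_-}^0\lambda^-=T_2=\int_0^{t_+}\lambda^+$; if one sign is absent, take the corresponding endpoint to be $0$. On $J$, a smooth matrix $P(t)$ conjugates $A(x_0(t))$ to $\operatorname{diag}(A_-,A_+)$, where $A_-$ has negative and $A_+$ positive spectrum. In the variables $u=x-x_0(t)$ and $v=P^{-1}(y-h_0(x))$, the system is
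\begin{equation}\label{uv}
\dot u=\tilde g(t,u,v,\hbar),\qquad\hbar\dot v=\operatorname{diag}(A_-,A_+)v+\tilde f(t,u,v,\hbar).
\end{equation}
Here $\tilde g$, $\tilde f$ and $\del_{u,v}\tilde f$ vanish at $(u,v,\hbar)=0$. Fix $\phi<\pi/2$, and let $z$ be large with $|\arg z|\le\phi$. Constants $C$ may depend on $\phi$, and $\|\cdot\|$ is the supremum norm on $J$.

\step{Step 1: The linear equation.}
Let $\kappa=T_1/T_2<\kappa'<1$, and let $U_\pm$ be the propagators of $\dot v=zA_\pm v$. We claim that
\begin{equation}\label{prop}
|U_\mp(t,s)|\le C\exp\Big(-\kappa'\Re z\,\Big|\int_s^t\lambda^\mp\Big|\Big)\qquad\text{for }\pm(t-s)\ge0 .
\end{equation}
The matrices $N(t,\psi)=e^{i\psi}A_-(t)+\kappa'\lambda^-(t)\cos\psi$, with $t\in J$ and $|\psi|\le\phi$, form a compact family with spectra in the open left halfplane. So $|e^{LN}|\le1/2$ for some fixed $L$. By uniform continuity, for large $|z|$ the propagator of $\dot v=|z|N(t,\arg z)v$ has norm at most $1$ over intervals of length $L/|z|$. It is uniformly bounded over shorter ones. This proves \eqref{prop} for $U_-$, and reversing time proves it for $U_+$.

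Let $d(t)=\int_t^0\lambda^-$ for $t\le0$ and $d(t)=\int_0^t\lambda^+$ for $t\ge0$. Put $\omega(t)=e^{-\kappa d(t)\Re z}$. Then
\[
\frac{\omega(t)}{\omega(s)}\le\exp\Big(\kappa\Re z\,\Big|\int_s^t\lambda^\mp\Big|\Big)\qquad\text{for }\pm(t-s)\ge0 .
\]
Together with \eqref{prop}, this shows that the operator
\[
\mathcal Gq(t)=\Big(z\int_{t_-}^tU_-(t,s)q_-(s)\,ds,\ \ -z\int_t^{t_+}U_+(t,s)q_+(s)\,ds\Big)
\]
is bounded uniformly in $z$, for both norms $\|q\|$ and $\|\omega q\|$.

\step{Step 2: Comparison of solutions.}
Take two pairs $(u,v)$ with $u(0)=0$ and norm at most $\rho_1$, which solve \eqref{uv} up to errors of size $\epsilon$. Let $(\delta u,\delta v)$ be their difference. Since $\omega$ decreases away from $0$, Gronwall's inequality gives $\|\omega\,\delta u\|\le C(\|\omega\,\delta v\|+\epsilon)$. Next, $\delta v$ is the sum of the terms $U_\pm(t,t_\pm)\delta v_\pm(t_\pm)$ and of $\mathcal G$ applied to $\delta\tilde f$ and the errors. For each sign that occurs, $\omega(t_\pm)=e^{-T_1\Re z}$. Hence
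\[
\|\omega\,\delta v\|\le Ce^{-T_1\Re z}+C\epsilon+C(\rho_1+|\hbar|)\big(\|\omega\,\delta u\|+\|\omega\,\delta v\|\big).
\]
For small $\rho_1$ and $\hbar$, we conclude that
\begin{equation}\label{comp}
|\delta v(0)|\le C\big(\epsilon+e^{-T_1\Re z}\big).
\end{equation}

\step{Step 3: A holomorphic family.}
For small continuous $v$, let $u[v]$ solve the first equation in \eqref{uv} with $u(0)=0$. It is Lipschitz in $v$, and $\|u[v]\|\le C(\|v\|+|\hbar|)$. So $v\mapsto\mathcal G\tilde f(\cdot,u[v],v,\hbar)$ is a contraction of a small ball. Its fixed point is $O(\hbar)$ and is holomorphic in $z$. Let $F(z)$ be the value $y(0)$ of this solution.

Now solve $\dot x=g(x,\hat h^\flat(x),\hbar)$ with $x(0)=x^\circ$, and put $y=\hat h^\flat(x)$. The resulting pair $(u,v)$ is $O(\hbar)$. By \eqref{inv} and Lemma \ref{calc}, it solves \eqref{uv} up to $O(e^{-c|z|})$, where $c$ does not depend on $\phi$. So \eqref{comp} gives
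\[
|F(z)-\hat h^\flat(x^\circ)|\le C\big(e^{-c|z|}+e^{-T_1\Re z}\big).
\]

\step{Step 4: The Borel transform.}
By Lemma \ref{finite}, $B$ continues along $[0,T_1)$. As $T_1$ can be taken arbitrarily close to $D$, it continues along $[0,D)$. For a fixed $\phi$ close to $\pi/2$, the same lemma gives \eqref{rec} with $F$ in place of $y(0)$. Finally, a solution as in the statement has $\|u\|+\|v\|\le C(\rho+\hbar)$ by Gronwall's inequality. For small $\rho$, \eqref{comp} shows that $y(0)-F=O(e^{-T_1/\hbar})$.
\end{proof}

\subsection{Borel Summability along Infinite Rays}

Let $H=\{t:\operatorname{dist}(t,\R_+)<r\}$. A system is in \emph{standard form} if it reads
\begin{equation}\label{std}
\dot u=M(t)u+\tilde g(t,u,v,\hbar),\qquad\hbar\dot v=A(t)v+\tilde f(t,u,v,\hbar),
\end{equation}
and satisfies the following conditions.
\begin{enumerate}
\item $M,A,A^{-1},\tilde f,\tilde g$ are bounded and holomorphic for $t\in H$ and $|u|,|v|,|\hbar|<r$.
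\item $\tilde g=O(|\hbar|+|u|^2+|v|)$ and $\tilde f=O(|\hbar|+|u||v|+|v|^2)$.
\item On $\R_+$ there is a Hermitian $C^1$ matrix $Q\ge c>0$, with $Q$ and $\dot Q$ bounded, such that $QA$ is Hermitian and $QA\ge c$.
\end{enumerate}
The slow variables are $(t,u)$, and the formal slow manifold is $v=\hat h(t,u,\hbar)$. The standard form of \cite[\S5.1]{Nik1} has $A=1$ and no variable $u$.

Let $\Phi(t)$ be the fundamental matrix of $\dot u=Mu$ with $\Phi(0)=1$. This equation has an \emph{exponential dichotomy} with projection $\Pi$ if $\Phi(t)\Pi\Phi(s)^{-1}$ and $\Phi(s)(1-\Pi)\Phi(t)^{-1}$ are $O(e^{-c(t-s)})$ for $t\ge s\ge0$. It is \emph{uniformly exponentially stable} if this holds with $\Pi=1$.

\begin{thm}\label{ray}
Fix a bounded holomorphic matrix $M$ on $H$.
\begin{enumerate}
\item Suppose $\dot u=Mu$ has an exponential dichotomy with projection $\Pi$. Then for $\hbar$ in some Borel disc, \eqref{std} has a solution $(u,v)=O(\hbar)$ on $\R_+$ with $\Pi u(0)=0$. For every $t\ge0$, it is the Borel sum of a formal solution $(\hat u,\hat v)$ with $\hat v=\hat h(t,\hat u,\hbar)$.
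\item The series $\hat h(0,0,\hbar)$ is Borel summable for every system \eqref{std} with this $M$ if and only if $\dot u=Mu$ is uniformly exponentially stable.
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{Step 1: The exact solution.}
Assume the dichotomy. For bounded continuous $q$, the unique bounded solution of $\dot u=Mu+q$ with $\Pi u(0)=0$ is
\[
\mathcal Kq(t)=\int_0^t\Phi(t)\Pi\Phi(s)^{-1}q(s)\,ds-\int_t^\infty\Phi(t)(1-\Pi)\Phi(s)^{-1}q(s)\,ds ,
\]
and $\mathcal K$ is bounded in the supremum norm. Solutions of $\dot v=zAv$ satisfy $\frac d{dt}\langle Qv,v\rangle\ge(c'\Re z-C)\langle Qv,v\rangle$. So for $\hbar\in S_R$ and $R$ large, $\dot v=zAv+q$ has a unique bounded solution $\mathcal Hq$, obtained by integrating from infinity, and $\|\mathcal H\|\le C/R$.

Put $v_1=-A^{-1}\del_\hbar\tilde f(t,0,0,0)$, $u=\hbar\tilde u$ and $v=\hbar(v_1+\tilde v)$. By condition (2), bounded solutions with $\Pi u(0)=0$ are the solutions of
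\begin{equation}\label{fix}
\tilde v=\mathcal Hf_2,\qquad\tilde u=\mathcal K\big(g_1+N\,\mathcal Hf_2+\hbar g_2\big).
\end{equation}
Here $g_1(t)$ and $N(t)=\del_v\tilde g(t,0,0,0)$ are bounded. The remainders $f_2,g_2$ are holomorphic in $(\tilde u,\tilde v,\hbar)$. For small $\hbar$ they are bounded and Lipschitz on any fixed ball, uniformly in $t$. On the unit ball about $(\tilde u,\tilde v)=(\mathcal Kg_1,0)$, the map defined by \eqref{fix} differs from this centre by $O(1/R)$ and has Lipschitz constant $O(1/R)$. So for large $R$ it has a fixed point, holomorphic in $\hbar\in S_R$.

\step{Step 2: The formal solution.}
The constants in the proof of Lemma \ref{gev} are uniform along $\R_+$. So $\hat h=O(\hbar)$ is uniformly Gevrey for $t$ in a thinner halfstrip and $u$ in a smaller ball. Consider the equation $u=\mathcal K\tilde g(\cdot,u,h(\cdot,u),\hbar)$, where $h$ is bounded and holomorphic there. By the implicit function theorem it has a small solution $u$, holomorphic in $(h,\hbar)$ near zero. Taking $h=\hat h$ gives uniformly Gevrey series $\hat u$ and $\hat v=\hat h(t,\hat u,\hbar)$.

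Taking $h=\hat h^\flat$ instead gives a pair $(u,h(\cdot,u))\approx(\hat u,\hat v)^\flat$ which solves \eqref{std} up to $\approx$. Its rescaling is $(\mathcal Kg_1,0)+O(\hbar)$ and solves \eqref{fix} up to $\approx$. Since \eqref{fix} is a contraction, the exact solution is $\approx(\hat u,\hat v)^\flat$. Lemma \ref{tech} with $n=0$ proves (1). If $\Pi=1$, then $\hat u(0)=0$ and $\hat v(0)=\hat h(0,0,\hbar)$, which proves sufficiency in (2).

\step{Step 3: An unbounded response.}
Suppose $\dot u=Mu$ is not uniformly exponentially stable. We claim that for some bounded holomorphic $\beta$ on $H$, the solution of
\begin{equation}\label{resp}
\dot p=Mp+\beta,\qquad p(0)=0,
\end{equation}
is unbounded on $\R_+$. If not, the Banach--Steinhaus theorem gives $\sup_{\R_+}|p|\le C\sup_H|\beta|$. For a nonzero solution $\varphi$ of $\dot\varphi=M\varphi$, put
\[
\chi(t)=\int_0^\infty e^{-(t-s)^2}|\varphi(s)|^{-1}ds .
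\]
We have $|\varphi(t)|\le e^{C|t-s|}|\varphi(s)|$ for $t,s\in H$. So $|\chi\varphi|\le C$ on $H$ and $\chi\ge c/|\varphi|$ on $\R_+$, with constants independent of $\varphi$. The choice $\beta=\chi\varphi$ gives $p=\varphi\int_0^t\chi$. Hence $\mathcal I(t)=\int_0^t|\varphi|^{-1}$ satisfies $|\varphi|\mathcal I\le C_1$, that is, $\dot{\mathcal I}\ge\mathcal I/C_1$. As $\mathcal I(s+1)\ge c/|\varphi(s)|$, for $t\ge s+1$ we get
\[
|\varphi(t)|\le C_1/\mathcal I(t)\le Ce^{-(t-s)/C_1}|\varphi(s)| .
\]
This is uniform exponential stability, a contradiction.

\step{Step 4: A series which is not summable.}
Take an unbounded $p$ as in \eqref{resp}, and points $t_j\ge0$ with $|p(t_j)|\ge4^j$. Define a holomorphic row vector
\[
\ell(t)=c_0\sum_{j\ge1}\frac{e^{-(t-t_j)^2}}{2^j|p(t_j)|}\ \overline{p(\bar t)}^{\,\mathsf T}.
\]
It is bounded on $H$, because $|p(t)|\le Ce^{C|t-t_j|}|p(t_j)|$. Choose $c_0>0$ so that $|\ell u|\le1/2$ for $|u|<r$. The function $\alpha=\ell p$ is nonnegative on $\R_+$. For large $j$, Gronwall's inequality gives $|p|\ge c|p(t_j)|$ on $[t_j,t_j+1]$, so $\alpha\ge c2^j$ there. The system
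\[
\dot u=Mu+\hbar\beta,\qquad\hbar\dot v=v-\frac\hbar{1-\ell u}
\]
is in standard form. Its formal solution with $\hat u(0)=0$ is $\hat u=\hbar p$, $\hat v=\sum_{i,k}\hbar^{i+k+1}\del_t^i(\alpha^k)$. The Borel transform turns multiplication by $\hbar$ into integration from $0$. Therefore
\[
\Bor\hat h(0,0,\xi)=\sum_k\int_0^\xi\frac{(\xi-s)^k}{k!}\alpha(s)^k\,ds=\int_0^\xi e^{(\xi-s)\alpha(s)}\,ds .
\]
For every large $j$ and all $\xi\ge t_j+1$, this is at least $\exp(c2^j(\xi-t_j-1))$. So it grows faster than every exponential.
\end{proof}

\begin{cor}
Let \eqref{sys} be real. Let a real reduced solution $x_0(t)$, $t\le0$, stay in a compact subset of $X$, near which $A$ is negative definite and self-adjoint at real points, for a smooth family of inner products.
\begin{enumerate}
\item If $x_0(t)$ tends to a hyperbolic repelling equilibrium or cycle as $t\to-\infty$, then $\hat h(x_0(0),\hbar)$ is Borel summable.
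\item If $x_0$ lies in a compact hyperbolic set without equilibria, then it is shadowed within $O(\hbar)$ by an exact orbit which, after reparametrisation, is the Borel sum of a formal orbit.
\end{enumerate}
\end{cor}

\begin{proof}
Reverse time. By compactness, $x_0$ extends to a thin halfstrip. Put $v=y-h_0(x)$. In the case of an equilibrium, $u=x-x_0(t)$ gives the standard form, with $M$ uniformly exponentially stable.

In the other cases $|\dot x_0|$ is bounded below. Let $e$ be the unit tangent, and transport an orthonormal normal frame by $\dot E=-e\,\dot e^{\mathsf T}E$. Both are bounded and holomorphic on a thin halfstrip. Write $x=x_0(t)+E(t)u$, and take the coordinate $t$ as the new time. This gives the standard form, with $\dot u=Mu$ the linearised flow normal to the orbit. It is uniformly exponentially stable in case (1), and has an exponential dichotomy in case (2). Apply Theorem \ref{ray}.
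\end{proof}

Near an equilibrium, part (1) overlaps with the summability results of \cite{DK}.

\section{Examples and Applications}\label{examples}

\subsection{The Simplest Explicit Example}

Let $\xi(t)$ be an analytic path with $\xi(0)=1$ and $\xi(1)=0$, and let $\beta$ be holomorphic near it. The problem $\hbar\dot y=\dot\xi\,(y-\beta(\xi))$, $y(0)=0$, has
\[
y(1,\hbar)=z\int_0^1e^{-z\xi}\beta(\xi)\,d\xi,\qquad
\hat y(1)=\sum_j\beta^{(j)}(0)\hbar^j-e^{-1/\hbar}\sum_j\beta^{(j)}(1)\hbar^j ,
\]
where the integral is taken along the path. For $\xi=1-t$, Theorem \ref{intro} gives $b_0=\beta$ and $b_k=0$ for $k\ge1$. If $\beta$ has a natural boundary surrounding $[0,1]$, neither series is Borel summable.

\paragraph{Real eigenvalues cannot be dropped.}
Take $\beta=1/(\xi-\frac12)$ and the two paths $\xi=1-t\pm it(1-t)$. In both problems the eigenvalue $\dot\xi$ has real part $-1$, and the two transseries coincide. But the solutions differ by $\pm2\pi iz\,e^{-z/2}$. So no summation method can recover $y(1,\hbar)$ from $\hat y(1)$. Theorem \ref{slow} also fails if eigenvalues are replaced by their real parts: at $t=1$ the action is at least $1$, but the Borel transform has a pole at $\frac12$.

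\paragraph{The action is sharp.}
For $\dot x=1$, $\hbar\dot y=-y+1/x$ and $x^\circ>0$, we have $D=x^\circ$ and $B(\xi)=1/(x^\circ-\xi)$.

\subsection{A Compact Slow Manifold Which Is Nowhere Borel Summable}

Take $x$ in the two-torus and
\[
\dot x_1=1,\qquad\dot x_2=\hbar,\qquad\hbar\dot y=-y+\beta(x_2),\qquad\beta(x_2)=\frac1{2+\cos x_2}=\sum_k\beta_ke^{ikx_2}.
\]
Then $\hat h=\sum_j(-\hbar^2)^j\beta^{(j)}$ and $B(\xi)=\sum_k\beta_ke^{ikx_2}\cos(\sqrt{ik}\,\xi)$. For small $s>0$, termwise integration gives
\[
\frac1{\sqrt{\pi s}}\int_0^\infty e^{-\xi^2/4s}B(\xi)\,d\xi=\beta(x_2-s).
\]
If $B$ grew at most exponentially on $\R_+$, the left side would be holomorphic for $\Re s>0$. The right side has poles there. So $\hat h$ is Borel summable at no point of the torus. Yet Theorem \ref{main} applies to every real solution, and Theorem \ref{slow} applies with $D=\infty$.

\subsection{Some Classical Systems}

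In each of the following systems, $A$ is scalar and the fast equation is linear in $y$. So Theorem \ref{main} applies to every real initial condition in the indicated range, for as long as the reduced solution exists.
\begin{enumerate}
\item The damped Newton equation $\hbar\ddot x+\lambda(x)\dot x=F(x)$ in any dimension, with $y=\dot x$, for any real analytic force $F$ and friction $\lambda>0$. The reduced flow may be chaotic.
\item The Michaelis--Menten system $\dot x=-x+(x+a)y$, $\hbar\dot y=x-(x+b)y$, with $b>a>0$ and $x\ge0$.
\item The Lorenz system with Prandtl number $1/\hbar$, namely $\hbar\dot y=x_1-y$, $\dot x_1=ay-x_1-yx_2$, $\dot x_2=yx_1-bx_2$.
\end{enumerate}

For the Lorentz--Dirac equation in a real analytic field $F$,
\[
\dot x=u,\qquad\dot u=a,\qquad\hbar\dot a=a-F(x)u+\hbar\langle a,a\rangle u ,
\]
we have $A=1$. The formal slow manifold is the series obtained by iterating the Landau--Lifshitz reduction of order. Its resummation has been studied in the nonrelativistic case \cite{Zha} and numerically for special fields \cite{EHI}. Suppose the Lorentz trajectory exists for all positive times. Then $D=\infty$, so by Theorem \ref{slow} the Borel transform has no singularity on $\R_+$. Its Laplace integrals give the acceleration to every exponential order, for any solution with $a-F(x)u=O(\hbar)$ on bounded intervals of positive time.

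\appendix

\section{Truncation of Gevrey Series}

The following facts are standard. Each proof above uses finitely many series, so one small $\gamma$ serves for all of them.

\begin{lem}\label{calc}
Let $\hat a$ have coefficients in a Banach space, with $\|a_j\|\le CK^jj!$ in parts (1), (3) and (4). Let $\gamma,\delta>0$ be sufficiently small.
\begin{enumerate}
\item $\hat a^\flat$ has the asymptotic expansion $\hat a$. Up to $\approx$, truncation is independent of $\gamma$ and commutes with $\hat a\mapsto(\hat a-a_0)/\hbar$.
\item A series is Gevrey if, for each $N$, it agrees modulo $\hbar^N$ with a holomorphic function bounded by $C$ on $|\hbar|<c/N$.
\item If $\Phi$ is a Banach-valued holomorphic map near $(a_0,0)$, then $\Phi(\hat a,\hbar)$ is Gevrey, and $\Phi(\hat a,\hbar)^\flat\approx\Phi(\hat a^\flat,\hbar)$.
\item For $\pm\Im z\ge|z|/2$, the function $a_\pm(z)=z\int_0^{\mp i\delta}e^{-z\eta}\Bor\hat a(\eta)\,d\eta$ is bounded, and $a_\pm\approx\hat a^\flat$.
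\end{enumerate}
\end{lem}

\begin{proof}
(1) For $j\le N$, the bounds $CK^jj!|\hbar|^j$ decrease with ratio at most $K\gamma$.

(2) Cauchy's estimate with $N=j+1$ bounds the $j$th coefficient by $C((j+1)/c)^j$.

(3) Let $a^N$ be the sum of the first $N$ terms of $\hat a$. For $|\hbar|<c/N$ we have $\|a^N-a_0\|=O(c)$. So for small $c$, the function $\Phi(a^N,\hbar)$ is uniformly bounded there. It agrees with $\hat b=\Phi(\hat a,\hbar)$ modulo $\hbar^N$, so $\hat b$ is Gevrey by (2). After decreasing $c$, the difference $\Phi(a^N,\hbar)-b^N$ is also uniformly bounded, and it vanishes to order $N$. By Schwarz's lemma it is $O((N|\hbar|/c)^N)$. Take $N=\lfloor\gamma|z|\rfloor$ with $\gamma\le c/e$.

(4) On the path, $|e^{-z\eta}|\le e^{-|z\eta|/2}$, which gives boundedness. Expand $\Bor\hat a$. The terms with $j\ge N$ contribute $O(|z|(K\delta)^N)$. For $j<N$, integration up to $\mp i\infty$ gives $a_j\hbar^j$, and the added tail is at most $4Ce^{-\delta|z|/4}(4K\gamma)^j$.
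\end{proof}

\section{A Nevanlinna Theorem on a Finite Interval}

\begin{lem}\label{finite}
Let $\hat a$ be Gevrey and let $c,T_1>0$. Suppose that for every $\phi<\pi/2$ there is a function $F$, holomorphic on a closed sector $\{|\arg z|\le\phi,\ |z|\ge R\}$, such that
\[
|F-\hat a^\flat|\le C\big(e^{-c|z|}+e^{-T_1\Re z}\big).
\]
Here $F,R,C$ may depend on $\phi$. Then $B=\Bor\hat a$ continues analytically along $[0,T_1)$. For $\phi$ close to $\pi/2$ and $0<T<T_1$, we have $F=\Lap_T[B]+O(e^{-Tz})$ as $z\to+\infty$.
\end{lem}

\begin{proof}
Decrease $c$ so that $a_\pm-\hat a^\flat=O(e^{-c|z|})$ in Lemma \ref{calc}(4). Choose $\phi>\pi/4$ with $T_1\cos\phi<c$. On the edges $\Gamma_\pm$ of the sector, which start at $\zeta_\pm=R\,e^{\pm i\phi}$, we then have $F-a_\pm=O(e^{-T_1\Re\zeta})$. For real $z>R$, Cauchy's formula gives
\[
\frac{F(z)}z=\frac1{2\pi i}\int\frac{F(\zeta)}{z-\zeta}\frac{d\zeta}\zeta
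\]
over the boundary of the sector, oriented upwards. On $\Gamma_\pm$, write $F=(F-a_\pm)+a_\pm$. Since $a_\pm$ is bounded, the path for this term may be rotated to the ray $\Gamma'_\pm=\zeta_\pm+e^{\pm3\pi i/4}\R_+$. Thus $F(z)/z=\int(z-\zeta)^{-1}dm(\zeta)$, for a measure $m$ carried by the circular arc and the four rays. Its density is $O(e^{-T_1\Re\zeta})$ on $\Gamma_\pm$ and $O(1/|\zeta|)$ on $\Gamma'_\pm$. Hence
\[
b(\xi)=\int e^{\zeta\xi}\,dm(\zeta)
\]
is holomorphic near $(0,T_1)$.

The contributions of the arc and of $\Gamma_\pm$ are also holomorphic near $\xi=0$. Integrating first in $\zeta$, we find that the rays $\Gamma'_\pm$ contribute
\[
\frac1{2\pi i}\int_{-i\delta}^0\frac{e^{\zeta_+(\xi-\eta)}}{\xi-\eta}B(\eta)\,d\eta+\frac1{2\pi i}\int_0^{i\delta}\frac{e^{\zeta_-(\xi-\eta)}}{\xi-\eta}B(\eta)\,d\eta .
\]
Replacing both exponentials by $1$ changes this by an entire function. What remains is a Cauchy integral over $[-i\delta,i\delta]$, which extends across $0$ when the path is moved to the left. So $b$ is analytic on $[0,T_1)$.

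Now insert
\[
\frac1{z-\zeta}=\int_0^Te^{(\zeta-z)\xi}\,d\xi+\frac{e^{(\zeta-z)T}}{z-\zeta}.
\]
Fubini's theorem applies, since $\int_0^T|e^{\zeta\xi}|\,d\xi=O(1/|\zeta|)$ on $\Gamma'_\pm$. Also $e^{\zeta T}$ is $m$-integrable, and $|z-\zeta|\ge c'z$ on the support of $m$ for large real $z$. Therefore $F=\Lap_T[b]+O(e^{-Tz})$. By hypothesis, $F$ is asymptotic to $\hat a$ on the real axis. Watson's lemma then shows that the Taylor series of $b$ at $0$ is $\Bor\hat a$.
\end{proof}

\end{document}
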